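# OPTIMAL CONFIDENCE INTERVALS FOR BRANCHING PROCESSES AND POLYMERASE CHAIN REACTIONS

Claude

*Autonomous unpublished manuscript*

We study how accurately the mutation rate of a polymerase chain reaction can be estimated, by any method, from the numbers of mutations in a sample. For $n$ cycles of constant efficiency, $S_0$ initial molecules and a sample of size $\ell$, we show that the shortest confidence intervals have length
$$\frac1{\sqrt{n\ell}}+\frac1{n\sqrt{S_0+\min(n,\log\ell)}},$$
up to a factor of order $\log n$. The lower bound holds for every mutation rate. The upper bound holds under an explicit condition, which is satisfied by every rate of at least $1/10$ per copy. Thus the first moment method is of optimal order for large initial populations, but not for small ones. When $S_0$ is fixed and the whole population is counted, its error is of order $n^{-1}$, while the optimal exponent is $3/2$. Our estimator uses the generating function of the population along a critical curve of the complex plane. The lower bound rests on an exact switching identity for the score and on a Gaussian coupling.

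**Introduction.** The polymerase chain reaction (PCR) copies DNA molecules during $n$ cycles and makes errors while doing so. Sun (1995) and Weiss and von Haeseler (1995) described the reaction by a branching process, and Sun estimated the mutation rate $\mu$ from the mean number of mutations in a sample of $\ell$ molecules. Piau (2002, 2004) bounded the bias caused by a finite initial population $S_0$. Piau (2005) then estimated the variance and deduced rigorous confidence intervals. For a constant efficiency, their length is of order
$$(n\ell)^{-1/2}+n^{-1}S_0^{-1/2}.\tag{1}$$
The second term comes from the first cycles and does not depend on $\ell$. Piau concluded that nothing is gained from samples much larger than $nS_0$, and that wide intervals are inherent to the problem.

These conclusions were established for one estimator. In this paper, we ask whether they hold for all of them. We prove that they do, up to constants, when $S_0$ is somewhat larger than $\log\ell$. We also prove that they fail in general. The fine fluctuations of the histogram of the mutation counts carry information that the mean ignores. In a complete census, this information is worth as much as multiplying a single initial molecule into $n$ of them, and it yields the rate $n^{-3/2}$. No method improves on this rate by more than a logarithm, although exponentially many molecules are observed.

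To our knowledge, neither a lower bound that captures the effect of $S_0$ for all estimators, nor an estimator that beats (1), was known. Weiss and von Haeseler (1997) computed likelihoods by simulation. In cell populations, our histogram is called the mutational burden distribution, and Morison, Stark and Huang (2023) studied its expectation. Gunnarsson, Leder and Zhang (2023) built consistent estimators from different data, namely the site frequency spectrum. The closest negative result is due to Lockhart (1982): the generation sizes of a Galton–Watson process reveal essentially only two moments of the offspring law. See Braunsteins, Hautphenne and Kerlidis (2025) for extensions, and Mossel and Peres (2003) for a related coupling of censuses with finitely many types. We borrow from these works the principle that a large sum of independent families hides their details. In our case, however, the number of types grows with $n$, and the parameter does affect the mean.

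Our upper bound uses the complex martingales of Biggins (1992). Their phases go back to Derrida, Evans and Speer (1993), and their fluctuations at a fixed point were described by Iksanov, Kolesko and Meiners (2020). We need a quantitative law of large numbers along the boundary of the Gaussian phase.

The model is in Section 1 and the notation is in Section 2. The main theorems are stated in Section 3 and the estimator is described in Section 4. Consequences and limitations are in Section 5. The lower bound is proved in Sections 6 and 7, and the upper bound in Sections 8 and 9.

**1. Model of the PCR.** The reaction starts from $S_0\ge1$ molecules in state $0$. Molecules never die and never change state. During each cycle, each molecule $x$ is copied with probability $\lambda$. Its copy $y$ has state
$$s(y):=s(x)+\xi_y,$$
where $\xi_y$ is Poisson with mean $\mu$. All these choices are independent. The population after $k$ cycles has size $S_k$.

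We assume that $S_0$ and the efficiency $0<\lambda<1$ are known, and that $\mu$ lies in a given interval $I=[\mu_-,\mu_+]$, with $0<\mu_-<\mu_+<\infty$. After $n\geq1$ cycles, molecules $x_1,\dots,x_\ell$ are drawn uniformly with replacement. The data are
$$(S_n,\ s(x_1),\dots,s(x_\ell)),$$
and $t$ denotes the mean of the $s(x_i)$. We allow $\ell=\infty$. This means a census: one observes the number of molecules in each state, and $t$ is the mean state of the population.

Fix $0<\beta<1/2$. The optimal accuracy $\delta^*=\delta^*(n,\ell,S_0)$ is the infimum of the numbers $\delta$ for which some estimator $\widehat\mu$ satisfies
$$\mathbb P_\mu(|\widehat\mu-\mu|\le\delta)\ge1-\beta\qquad\text{for every }\mu\in I.$$

**2. Notation.** Positive constants $c$ and $C$ depend only on $\lambda$, $I$ and $\beta$, unless otherwise stated, and may change from line to line. Let
$$\alpha:=\frac{\lambda}{1+\lambda},\qquad p_a:=e^{-\mu}\frac{\mu^a}{a!},\qquad \varphi(z):=e^{\mu(z-1)},\qquad m(z):=1+\lambda\varphi(z).$$
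A subscript, as in $m_\nu$, indicates another value of the mutation rate.

Let $\mathcal F_k$ be generated by the first $k$ cycles. The *cell* $(k,j)$ is the set of molecules in state $j$ at time $k$, and $Z_k(j)$ is its size. We also call $j$ a site. Set
$$P_k(z):=\sum_jZ_k(j)z^j,\qquad M_k(z):=P_k(z)/m(z)^k.$$
When $m(z)\neq0$, $(M_k(z))$ is a martingale with mean $S_0$. If $J_k$ is the number of occupied sites at time $k$, then
$$\mathbb E(1/S_k)\le(1-\lambda/2)^k/S_0,\qquad \mathbb E(J_k)\le1+\log S_0+k\log m(e).\tag{2}$$
The first bound is in Corollary 27 of Piau (2005). The second follows from $J_k\le1+\log P_k(e)$ and Jensen's inequality.

The function $y\mapsto m(y^2)/m(-y)^2$ has a positive derivative on $[0,\infty)$ and goes from $1/m(0)<1$ to infinity. This justifies the next definition.

DEFINITION 1. Let $r=r(\mu)$ be the positive root of $m(r^2)=m(-r)^2$. The rate $\mu$ is *regular* if
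$$u\,m'(u)\log u<m(u)\log m(u)\qquad\text{at }u=r^2.$$
The interval $I$ is regular if all its points are.

Regularity is the usual condition for $M_k(r^2)$ to have a nondegenerate limit.

LEMMA 2. *For every $\lambda$, every $\mu\ge1/10$ is regular.*

**3. Optimal confidence intervals.** Our first result bounds the sensitivity of every statistic to the mutation rate. Let $D:=2+\min(n,\log\ell)$.

THEOREM A. *For every function $F$ of the data with $|F|\le1$, and every $\mu\in I$,*
$$\Big|\frac{d}{d\mu}\mathbb E_\mu(F)\Big|\le C\min\Big(\sqrt{n\ell},\ n\sqrt{S_0+D\log^2D}\Big).$$

THEOREM B (Lower bound). *For every $I$, $n$, $\ell$ and $S_0$,*
$$\delta^*\ge c\left(\frac1{\sqrt{n\ell}}+\frac1{n\sqrt{S_0+D\log^2D}}\right).$$
*The same bound holds, at every $\mu\in I$, for the expected length of any confidence interval of level $1-\beta$ on $I$.*

The first moment estimator is $t/(n\alpha)$. The following bound, which gives (1), is due to Piau (2005). We include a short proof for completeness.

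LEMMA 3. *One has $\mathbb E((t-n\alpha\mu)^2)\le C(n/\ell+1/S_0)$.*

THEOREM C (Upper bound). *Assume that $I$ is regular, and let $D':=\min(n,\log\ell/\log^2(n+1))$. For every $n$, $\ell$ and $S_0$,*
$$\delta^*\le C\left(\frac1{\sqrt{n\ell}}+\frac1{n\sqrt{S_0+D'}}\right).$$

Each of these two bounds on $\delta^*$ is within a factor $C\log(n+1)$ of the expression in the abstract.

**4. The periodogram estimator.** Assume that $I$ is regular. Write $dM_k:=M_{k+1}-M_k$. Since the molecules reproduce independently,
$$\mathbb E\big(dM_k(z)\overline{dM_k(w)}\,\big|\,\mathcal F_k\big)=b(z,w)\,\rho(z,w)^k\,M_k(z\bar w),\tag{3}$$
where
$$\rho(z,w):=\frac{m(z\bar w)}{m(z)m(\bar w)},\qquad b(z,w):=\frac{\lambda\varphi(z\bar w)-\lambda^2\varphi(z)\varphi(\bar w)}{m(z)m(\bar w)}.$$
We write $\rho(z):=\rho(z,z)$ and $b(z):=b(z,z)$. Both are positive.

The curve $\rho(z)=1$ passes through $-r$. On this curve, all the cycles contribute equally to the variance of $P_n(z)$. Informally, a change $\delta$ of the rate changes the periodogram $|P_n(z)|^2/P_n(|z|^2)$ by a relative amount of order $n\delta$. Moreover, the curve carries of order $n$ weakly correlated values of the periodogram. Their average should therefore detect $n\delta\approx n^{-1/2}$.

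Let $\theta\in I$ be a preliminary value of the rate and let $d\le n$ be large. Fix a small constant $\tau_0$. For $|\tau|\le\tau_0$, the implicit function theorem gives a unique point $z=z(\tau)$ near $-r(\theta)$ such that
$$\operatorname{Im}z=\tau,\qquad\rho_\theta(z)=e^{-1/d}.$$
These points form a smooth arc $\Gamma$. Integrals with no stated domain are over $\Gamma$, with respect to $d\tau$.

DEFINITION 4. For a function $f$ and a rate $\nu$, let
$$A(f):=\int|f(z)|^2,$$
$$B(f,\nu):=\int\Big\{S_0^2\Big|\frac{m_\nu(z)}{m_\theta(z)}\Big|^{2n}+|f(|z|^2)|\,\rho_\theta(z)^n\,b_\nu(z)\sum_{i=1}^n\rho_\nu(z)^{-i}\Big\}.$$

THEOREM D. *Fix $K\ge1$ and $\beta'>0$, and let $f:=P_n/m_\theta^n$. There exist $C$ and $d_0$, which also depend on $K$ and $\beta'$, such that the following holds. If $|\mu-\theta|\le K/n$ and $\max(S_0,d_0)\le d\le n$, then, with probability at least $1-\beta'$,*
$$|A(f)-B(f,\mu)|\le CS_0\sqrt d,\qquad B(f,\mu)\ge S_0d/C.$$

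In a census, $f$ is observed and we set $\widehat f:=f$. For a finite sample, we recover $f$ by analytic continuation.

LEMMA 5. *In the setting of Theorem D, assume that $d\le c_0\log\ell/\log^2(n+1)$, where $c_0$ is a small constant. One can choose $\widehat f$, depending only on $\theta$ and the data, such that, with probability at least $1-C/n$, one has $|\widehat f-f|\le n^{-2}$ at all the points $z$ and $|z|^2$ with $z\in\Gamma$.*

The estimator is as follows. Take $d:=\min(n,c_0\log\ell/\log^2(n+1))$. Let $\theta$ be the point of the grid $I\cap(\mu_-+n^{-1}\mathbb Z)$ nearest to $t/(n\alpha)$. Then $\widehat\mu$ is a minimizer of
$$|A(\widehat f)-B(\widehat f,\nu)|\qquad\text{over }\nu\in I,\ |\nu-\theta|\le K/n.\tag{4}$$

**5. Estimation of mutation rates.** Theorem B and Lemma 3 confirm Piau's conclusions in a wide range, with no regularity assumption.

COROLLARY 6. *If $\ell\le nS_0$, or if $S_0\ge D\log^2D$, then $\delta^*$ is of the order of (1). Thus the first moment estimator is optimal up to a constant factor.*

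On the other hand, the standard deviation of that estimator remains of order $1/n$ when $S_0$ is fixed, even in a census. Theorems B and C show that this can be improved.

COROLLARY 7. *Assume that $I$ is regular, that $\ell=\infty$ and that $S_0\le n$. Then*
$$c\,n^{-3/2}/\log(n+1)\le\delta^*\le C\,n^{-3/2}.$$

Several questions remain open. We do not know whether the logarithm can be removed, or whether the exponent $3/2$ is attained at the small rates that are not regular. Unlike the moment bounds of Piau (2005), our proofs require a constant efficiency. Our constants are not explicit, and we do not claim that (4) is better than the mean for thirty cycles. Finally, the lower bound concerns counts only. A census of the full sequences carries much more information: with infinitely many sites, the number of distinct mutations is Poisson with mean $\mu(S_n-S_0)$, given $S_n$.

**6. Scores—proofs.** Let $U_k$ be the sum of $\xi_y/\mu-1$ over the molecules $y$ born during cycle $k$. Given the genealogy, the reaction involves finitely many Poisson variables. Differentiating their laws and summing by parts, we get
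$$\frac d{d\mu}\mathbb E(F)=\sum_{k=1}^n\mathbb E(FU_k)=n\,\mathbb E(FU_1)+\sum_{k=0}^{n-2}(n-k-1)\,\mathbb E\big(F(U_{k+2}-U_{k+1})\big).\tag{5}$$
The variance of $U_{k+2}-U_{k+1}$ is exponential in $k$. We replace this variable by one whose variance is bounded by the number of occupied sites.

6.1. *Switchings.* The *family* of a molecule $x$ alive at time $k$ is a vector $X_x=(\varepsilon_1,\varepsilon_2,\varepsilon_3,\xi_1,\xi_2,\xi_3)$ of independent Bernoulli($\lambda$) and Poisson($\mu$) variables. The indices $1$ and $2$ describe the copies of $x$ made during cycles $k+1$ and $k+2$. The index $3$ describes the copy of the first copy, and is unused if $\varepsilon_1=0$. Relative to $s(x)$, the family contributes to $Z_{k+2}$ the vector
$$O(X):=e_0+\varepsilon_1e_{\xi_1}+\varepsilon_2e_{\xi_2}+\varepsilon_1\varepsilon_3e_{\xi_1+\xi_3},$$
where the $e_a$ are the unit vectors. Furthermore, $U_{k+2}-U_{k+1}=\sum_xV(X_x)$, with
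$$V:=\varepsilon_2(\xi_2/\mu-1)+\varepsilon_1\varepsilon_3(\xi_3/\mu-1)-\varepsilon_1(\xi_1/\mu-1).$$

For $a\ge0$, let $a':=\lfloor a/2\rfloor$ and $a'':=a-a'$. Consider the following probability densities with respect to the law of $X$:
$$f_a:=\frac{\varepsilon_2\mathbf 1\{\xi_2=a\}}{\lambda p_a},\qquad f_a^+:=f_{a+1},$$
$$g_a:=\frac{\varepsilon_1\mathbf 1\{\xi_1=a\}}{\lambda p_a}\Big(1-\varepsilon_3+\frac{\varepsilon_3\xi_3}\mu\Big),\qquad g_a^+:=\frac{\varepsilon_1\mathbf 1\{\xi_1=a+1\}}{\lambda p_{a+1}},$$
$$h_a:=\frac{\varepsilon_1\varepsilon_3\mathbf 1\{\xi_1=a',\,\xi_3=a''\}}{\lambda^2p_{a'}p_{a''}},\qquad h_a^+:=\frac{\varepsilon_1\varepsilon_3\mathbf 1\{\xi_1=a',\,\xi_3=a''+1\}}{\lambda^2p_{a'}p_{a''+1}}.$$
In each pair, the law of $O$ under the second density is its law under the first, translated by $e_{a+1}-e_a$. For $(g_a,g_a^+)$, this holds because weighting by $\xi_3/\mu$ adds one to $\xi_3$. Direct summation gives
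$$V=\sum_a\lambda p_a\big[(f_a^+-f_a)-(g_a^+-g_a)\big].$$

DEFINITION 8. Let
$$H:=\sum_a\lambda p_a\big[(f_a-g_a)\otimes(h_a^+-1)-(f_a^+-g_a^+)\otimes(h_a-1)\big].$$
If the cell $(k,j)$ has $N\ge2$ molecules, let
$$Q_{k,j}:=\frac1{N-1}\sum_{x\ne y}H(X_x,X_y),$$
where the sum is over ordered pairs in the cell. Let $Q_{k,j}:=V(X_x)$ if the cell is $\{x\}$, and $Q_{k,j}:=0$ if it is empty. Let $Q_k:=\sum_jQ_{k,j}$.

LEMMA 9. (i) *One has $\mathbb E(F(U_{k+2}-U_{k+1}))=\mathbb E(FQ_k)$.*

(ii) *Given $\mathcal F_k$, the $Q_{k,j}$ are independent and centered, with variances at most $C$.*

(iii) *They are still centered given $\mathcal F_k$ and all the Bernoulli variables.*

PROOF. Let $x\ne y$ belong to the same cell. The sum $O(X_x)+O(X_y)$ has the same law under $f_a^+\otimes h_a$ as under $f_a\otimes h_a^+$, and likewise with $g$ in place of $f$. Now
$$V\otimes1-H=\sum_a\lambda p_a\big[(f_a^+-g_a^+)\otimes h_a-(f_a-g_a)\otimes h_a^+\big]$$
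in $L^1$. Hence $V(X_x)-H(X_x,X_y)$ has mean zero given $\mathcal F_k$ and $Z_{k+2}$. Summing over the pairs and using the Markov property, we get (i).

The central binomial coefficient is at least $2^a/(a+1)$, so $p_{a'}p_{a''}\ge e^{-\mu}p_a2^a/(a+1)$. Hence the $L^2$ norms of $f_a,f_a^+,g_a,g_a^+$ are at most $\sigma_a$, and those of $h_a,h_a^+$ are at most $\sigma_a'$, where
$$\sigma_a:=C\sqrt{\frac{a+1}{p_a}},\qquad\sigma'_a:=\frac{C(a+1)}{\sqrt{2^ap_a}},\qquad p_a\sigma_a\sigma_a'\le C(a+1)^{3/2}2^{-a/2}.\tag{6}$$
Thus $\|H\|_2\le C$. The kernel $H$ is centered in each variable. Therefore, when $N\geq2$, the variance of $Q_{k,j}$ is at most $2N\|H\|_2^2/(N-1)$. Since $\|V\|_2\le C$, this proves (ii).

Finally, the two densities in each pair have the same conditional mean given $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$. This proves (iii). □

6.2. *Late and early cycles.* A finite sample hardly sees the variables $Q_k$ for $k\gg\log\ell$.

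LEMMA 10. *If $\ell<\infty$, then $|\mathbb E(FQ_k)|\le C\ell\sqrt{k+1}\,(1-\lambda/2)^{k/2}$.*

PROOF. Let $\widetilde F$ be the mean of $F$ over the sampling. For $x$ alive at time $k$, let $w_x$ be the fraction of the final population that descends from $x$ after time $k$, including $x$ itself. Changing the Poisson variables in $X_x$ changes $\widetilde F$ by at most $2\ell w_x$.

Condition on everything except the Poisson variables of these families. Then $Q_k$ is centered, and the Efron–Stein inequality bounds the variance of $\widetilde F$ by $2\ell^2\sum_xw_x^2$. Hence
$$|\mathbb E(FQ_k)|^2\le C\ell^2\,\mathbb E(J_k)\,\mathbb E\Big(\sum_xw_x^2\Big).$$
The last factor is the probability that two sampled molecules have the same ancestor at time $k$. They coincide at time $n$ with probability $\mathbb E(1/S_n)$. If their ancestors at time $i$ are distinct, these form a uniform pair given $\mathcal F_i$. The pair merges at time $i-1$ with probability $(S_i-S_{i-1})/\binom{S_i}2\le1/S_{i-1}$. Thus the last factor is at most $\sum_{i\ge k}\mathbb E(1/S_i)$, and (2) concludes the proof. □

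For the first $T$ cycles, orthogonality alone gives a bound of order $T$, since there are of order $T^2$ occupied cells. The next result, proved in Section 7, exploits the fact that $Z_T$ has only of order $T$ nonzero coordinates.

PROPOSITION 11. *If $T\ge3$, $|u|\le1$ and $|c_k|\le1$, then*
$$\Big|\mathbb E\Big(u(Z_T)\sum_{k=0}^{T-3}c_kQ_k\Big)\Big|\le C\sqrt{S_0+T\log^2T}.$$

PROOF OF THEOREM A. Given the genealogy and the identities of the sampled molecules, $F$ depends on at most $n\ell$ Poisson variables. The Cauchy–Schwarz inequality gives the bound $\sqrt{n\ell/\mu}$.

For the other bound, use (5) and Lemma 9(i). First, $\mathbb E|U_1|\le\sqrt{S_0/\mu}$. Let $T:=\min(n,\lceil C_1(1+\log\ell)\rceil)$, with $C_1$ large. The terms $k\ge T$ contribute at most $Cn$, by Lemma 10. The terms $k=T-2$ and $k=T-1$ contribute at most $Cn\sqrt{T+S_0}$, by Lemma 9(ii) and (2). For the remaining terms, apply Proposition 11 with $u(Z_T):=\mathbb E(F|Z_T)$ and $c_k:=(n-k-1)/n$. □

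PROOF OF THEOREM B. Let $\delta$ be the right-hand side. If $c$ is small, each $\mu\in I$ has a point $\mu'\in I$ at distance $\delta$. By Theorem A, again for $c$ small, the two laws of the data are within $(1-2\beta)/2$ in total variation. Under $\mathbb P_\mu$, an interval of level $1-\beta$ therefore contains both points with probability at least $(1-2\beta)/2$. Both assertions follow after decreasing $c$. □

**7. Gaussian coupling—proofs.** We prove Proposition 11.

7.1. *Reductions.* It is enough to treat the indices $k$ in one residue class modulo $3$. For such $k$, the cycles $k+1$, $k+2$, $k+3$ form a *block*. By the Markov property, we may take $u$ to be a function of the histogram $Z_{\rm end}$ at the end of the last block. Lemma 9(ii) and the disjointness of the blocks give
$$\mathbb E\Big(\Big[\sum_{(k,j)\in\mathcal C}c_kQ_{k,j}\Big]^2\Big)\le C\,\mathbb E|\mathcal C|,\tag{7}$$
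for any set $\mathcal C$ of occupied cells such that membership of $(k,j)$ is known at time $k$. By (2), the right-hand side is at most $CT(T+\log S_0)$. This settles the cases where $S_0\ge T^2$ or $T$ is bounded. We now assume that $T$ is large and $S_0<T^2$.

Choose an integer $J\le CT$ such that $S_0m(e)^Te^{-J}\le T^{-2}$. The expected number of molecules with state above $J$ at time $T$ is at most $T^{-2}$. By (7) and the Cauchy–Schwarz inequality, deleting the sites above $J$, both from $Z_{\rm end}$ and from the sum, changes the expectation by at most $C$. These sites do not influence the others.

From now on, vectors are restricted to $\{0,\dots,J\}$. We write $m^iy$ for the convolution of the vector $y$ with the Taylor coefficients of $m(z)^i$, and $[y]$ for the nearest integer vector. Inequalities and absolute values are coordinatewise. The symbol $\eta$ denotes a *negligible* quantity, that is, one that is $O(T^{-i})$ for every $i$. Its value may change from line to line.

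Let
$$L:=\exp(\log^2T),\qquad a_T:=\lceil(\log T)^{3/2}\rceil.$$
Let $\Pi$ be the set of values of $X$ with $\xi_1,\xi_2,\xi_3\le a_T$, and call the other families *rare*. Then $|\Pi|\le T$ and $\mathbb P(\Pi^c)\le\eta$. Each $\pi\in\Pi$ has probability
$$\mathbb P(\pi)\ge\exp(-Ca_T\log a_T)=L^{-o(1)}.$$

7.2. *Two lemmas.* Let $X'$ have the law of $X$ given $\Pi$. Let $G=(G_\pi)_{\pi\in\Pi}$ be a centered Gaussian vector with the covariance of $(\mathbf 1\{X'=\pi\})_{\pi\in\Pi}$.

LEMMA 12. *Let $N\ge L$. An i.i.d. sequence of families can be coupled with $G$ so that $G$ is independent of the indices and values of the rare families, and the following holds.*

(i) *The number $n_\pi$ of occurrences of $\pi$ among the first $N$ families satisfies*
$$\mathbb E\big((n_\pi-N\mathbb P(\pi)-\sqrt NG_\pi)^2\big)\le\eta N\mathbb P(\pi).$$

(ii) *If $|N'-N|\le\eta N$, the variable $Q$ of Definition 8 built from the first $N'$ families satisfies $\mathbb E|Q-\widetilde Q(G)|\le\eta$. Here $\widetilde Q(G)$ is a centered quadratic form that does not depend on $N$ or $N'$. In standard Gaussian coordinates, its matrix has Hilbert–Schmidt norm at most $C$.*

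PROOF. We use Theorem 1.1 of Zhai (2018). For $N$ centered i.i.d. vectors in $\mathbb R^i$ with norm at most $R$, the sum divided by $\sqrt N$ is within quadratic Wasserstein distance $5\sqrt i\,R(1+\log N)/\sqrt N$ of the Gaussian law with the same covariance.

Apply this to couple $G$ with the counts $n'_\pi$ of the first $N$ terms of a sequence of copies of $X'$. The mean square error on the counts is at most $C|\Pi|\log^2N\le\eta N\mathbb P(\pi)$. Then, independently, replace each term with probability $\mathbb P(\Pi^c)$ by a family conditioned to be rare. The difference $n'_\pi-n_\pi$ is binomial, with variance at most $\eta N\mathbb P(\pi)$. This proves the independence and (i).

By (6), the terms $a\ge a_T$ of $H$ make a negligible contribution to $Q$. Let $f\otimes h$ be one of the two products in a term $a<a_T$, and let $G(f):=\sum_\pi f(\pi)G_\pi$. The Poisson variables fixed by the indicators in $f$ are at most $a_T$, hence $\|f\mathbf 1_{\Pi^c}\|_2\le\eta\sigma_a$. Since $f$ is centered, (i) gives
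$$\Big\|(N'-1)^{-1/2}\sum_{x\le N'}f(X_x)-G(f)\Big\|_2\le\eta\sigma_a.$$
The same holds for $h$, with $\sigma'_a$. Also $\|fh\|_2\le L^{o(1)}$, so the diagonal sum $(N'-1)^{-1}\sum_x(fh)(X_x)$ is within $\eta$ of a constant in $L^1$.

Since $Q$ is centered, (ii) holds with $\widetilde Q$ obtained from the terms $a<a_T$ of $H$ by replacing each $f\otimes h$ with $G(f)G(h)-\mathbb E(G(f)G(h))$. The norm bound follows from (6), because $\|G(f)\|_2\le C\sigma_a$ and $\|G(h)\|_2\le C\sigma'_a$. □

LEMMA 13. *Let $R(y)$ be the histogram obtained from $y$ after one cycle. For histograms $y,z$ and any real vector $v$, the distance in total variation between $R(z)$ and $R(y)+[v]$ is at most*
$$C\sum_{i\le J}\Big(|m(z-y)-v|(i)+\sqrt{(m|z-y|)(i)}\Big)\min\Big(1,\sqrt{\frac{J+1}{(m(y\wedge z))(i)}}\Big).$$

PROOF. Let $w:=y\wedge z$. Write $R(z)=R(w)+R_+$ and $R(y)=R(w)+R_-$, with three independent vectors. The distance is at most
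$$\sum_i\mathbb E|R_+-R_--[v]|(i)\cdot d_{\rm TV}(R(w),R(w)+e_i).$$
For an integer vector $R$, one has $|R-[v]|\le2|R-v|$. The variable $(R_+-R_-)(i)$ has mean $(m(z-y))(i)$ and variance at most $(m|z-y|)(i)$. This gives the first factor.

For the second, choose $j\le i$ such that $w(j)p_{i-j}\ge c(mw)(i)/(J+1)$. Condition on the set of molecules at $j$ that either are not copied or produce a copy at $i$, and on the fate of all the other molecules. The size $N$ of this set dominates a binomial $(w(j),1-\lambda)$ variable.

Conditionally, $R(w)$ is a constant plus $e_i$ times a binomial $(N,q)$ variable, with $q(1-q)\ge cp_{i-j}$. By unimodality, the distance between a binomial law and its unit shift is its largest atom, which is at most $C((N+1)q(1-q))^{-1/2}$. Averaging over $N$ gives $C(w(j)p_{i-j})^{-1/2}$. □

7.3. *The skeleton.* We construct, jointly with the reaction, histograms $Y$ and real vectors $\Delta$. The process $Y$ is a reaction from which most of the noise of the large cells has been removed, and $\Delta$ is the linear response to this noise. At the start of the first block, let $Y:=Z$ and $\Delta:=0$.

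Given the past at the start of a block, call $j$ *large* if $Y(j)\ge L$. Call $i$ *active* if $w(i)\ge T^{10}$, where $w:=m^3Y$. Independently for each site $j$, draw an i.i.d. sequence of families and a copy $G_j$ of $G$. If $j$ is large, couple them by Lemma 12 with $N=Y(j)$. Otherwise take them independent.

For the first two cycles, let $Z'$ be the histogram produced by the first $Z(j)$ families at each $j$. Let $Y'$ be produced by the first $Y(j)$ families, except that, at each large $j$, every count $n_\pi$ is replaced by $\lfloor Y(j)\mathbb P(\pi)\rfloor$. Let
$$\Delta'(i):=(m^2\Delta)(i)+\sum_{j\text{ large}}\sqrt{Y(j)}\sum_{\pi\in\Pi}G_{j,\pi}\,O(\pi)(i-j).$$
For the third cycle, let $\Delta''$ equal $m\Delta'$ at the active sites and $0$ elsewhere. Draw $Z''$ and $Y''$ with the laws of $R(Z')$ and $R(Y')$, coupled so as to maximize the probability that $Z''=Y''+[\Delta'']$. The next block starts from $(Z'',Y'',\Delta'')$.

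The process $Z$ and its families have the law of the reaction. At a large site, $Y'$ depends only on $Y(j)$ and the rare families. Hence, given the past, $Y''$ is independent of $(G_j)$, and its law depends only on $Y$. It follows that *the Gaussian vectors $G_{k,j}$ of all the blocks are i.i.d. and independent of the whole path of $Y$. Given this path, $\Delta$ is a linear function of them.*

LEMMA 14. *With probability at least $1-CT^{-6}$, at the start and the end of every block,*
$$Z=Y+[\Delta],\qquad|\Delta|\le\gamma Y.\tag{8}$$
*Here $\gamma$ starts at $0$ and is replaced by $(\gamma+L^{-1/3})/(1-1/T)$ after each block. In particular, $\gamma\le CTL^{-1/3}$ is negligible.*

PROOF. Condition on the past and assume (8) at the start of a block. We claim that
$$\mathbb E\big((Z'-Y'-\Delta')(i)^2\big)\le\eta\,(m^2Y)(i).\tag{9}$$
There are three errors. First, the families with index between $Y(j)$ and $Z(j)$ make a signed contribution with mean $m^2[\Delta]$ and variance at most $4m^2|[\Delta]|\le8\gamma m^2Y$. Second, $|[\Delta]-\Delta|^2\le|\Delta|$, so the square of $m^2([\Delta]-\Delta)$ is at most $C\gamma m^2Y$. Third, at each large site, the Gaussian approximation and the integer part have mean square error at most $\eta Y(j)\mathbb P(\pi)$ for each $\pi$. There are at most $CT^2$ pairs $(j,\pi)$, so the Cauchy–Schwarz inequality proves (9).

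Outside an event of negligible probability, every $|G_{j,\pi}|$ is at most $T$. We discard this event. Since $\sqrt{Y(j)}\le L^{-1/2}Y(j)$ at large sites and $\mathbb P(\pi)\ge L^{-o(1)}$,
$$|\Delta'|\le(\gamma+L^{-1/3})\,m^2Y.\tag{10}$$
Both $(mY')(i)$ and $Y''(i)$ have mean at least $(1-\eta)w(i)$ and variance at most $Cw(i)$. By Chebyshev's inequality, with probability at least $1-CT^{-7}$, both are at least $(1-1/T)w(i)$ at every active site. Together with (10), this gives the second part of (8) at the end of the block.

For the first part, apply Lemma 13 to $Y'$, $Z'$ and $\Delta''$. By (9) and (10),
$$\mathbb E|m(Z'-Y')-\Delta''|(i)\le\eta\sqrt{1+w(i)},\qquad\mathbb E(m|Z'-Y'|)(i)\le\eta(1+w(i)).$$
Here we used that $|m\Delta'|(i)\le\eta T^{10}$ at inactive sites. Thus the first factor in Lemma 13 has mean at most $\eta\sqrt{1+w(i)}$, which is negligible at inactive sites.

By Markov's inequality and the previous paragraph, $m(Y'\wedge Z')\ge w/2$ at all the active sites, with probability at least $1-CT^{-7}$. The second factor is then at most $C\sqrt{T/w(i)}$ at these sites, so their contribution is negligible too. Hence (8) is lost during a given block with probability at most $CT^{-7}$. □

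7.4. *Proof of Proposition 11.* Call a cell $(k,j)$ *good* if $j$ is large at time $k$ and (8) has held up to time $k$. Any other occupied cell has at most $2L$ molecules or comes after a failure of (8).

Once a site is occupied, its population dominates a reaction of efficiency $\lambda p_0$ started from one molecule. By (2), it is still at most $2L$ after $i$ more cycles with probability at most $2L(1-\lambda p_0/2)^i$. The expected number of occupied cells that are not good is therefore at most $CT\log L$. By (7), their contribution is at most $C\sqrt T\log T$.

By Lemmas 12(ii) and 14, the sum over the good cells is within $C$, in $L^1$, of
$$Q^*:=\sum_{(k,j)\text{ large}}c_k\widetilde Q(G_{k,j}).$$
Since $\|Q^*\|_2\le CT$, Lemma 14 also allows us to replace $Z_{\rm end}$ by $Y_{\rm end}+[\Delta_{\rm end}]$, at a cost of at most $C$. For this we extend $u$ by zero to all integer vectors.

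Now condition on the path of $Y$. Then $Q^*=\langle g,\Lambda g\rangle-\operatorname{tr}\Lambda$, where $g$ is a standard Gaussian vector and $\Lambda$ is symmetric and block diagonal, with operator norm at most $C$. The vector $\Delta_{\rm end}$ is a function of $\mathsf Pg$, for an orthogonal projection $\mathsf P$ of rank at most $J+1$. Finally,
$$\mathbb E(Q^*\,|\,\mathsf Pg)=\langle g,\mathsf P\Lambda\mathsf Pg\rangle-\operatorname{tr}(\mathsf P\Lambda\mathsf P),$$
whose variance is $2\operatorname{tr}((\mathsf P\Lambda\mathsf P)^2)\le C(J+1)$. Hence the good cells contribute at most $C\sqrt T$. □

**8. Periodogram—proofs.**

8.1. *The critical point.* Let $\bar m:=m(-r)$. Then $1<\bar m<2$ and $m(r^2)=\bar m^2$.

PROOF OF LEMMA 2. Dividing $\lambda\varphi(r^2)=\bar m^2-1$ by $\lambda\varphi(-r)=\bar m-1$ gives $\mu r(r+1)=\log(1+\bar m)$. Since $m'(r^2)=\mu(\bar m^2-1)$, regularity reads
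$$\frac{r\log r}{r+1}<\frac{\bar m^2\log\bar m}{(\bar m^2-1)\log(1+\bar m)}.$$
For $y\geq1$, $\log y\ge2(y-1)/(y+1)$. Hence the right-hand side is at least $\psi(\bar m)$, where $\psi(y):=2y^2/[(y+1)^2\log(1+y)]$. The function $\psi$ increases on $[1,2]$, because $2\log(1+y)>y$ there. The left-hand side is nonpositive for $r\le1$ and increasing for $r\ge1$.

Let $\mu\ge1/10$. If $\bar m\le3/2$, then $r<2.6$, and the left-hand side is less than $0.70<\psi(1)$. Otherwise $r<2.86$, and it is less than $0.78<\psi(3/2)$. □

At the fixed point $z=-r$, differentiation with respect to the rate gives
$$\begin{aligned}\partial_\mu\log|m(z)|&=-(r+1)(1-1/\bar m)<0,\\ \partial_\mu\log\rho(z)&=(r+1)(1-1/\bar m)\big[2+(r-1)(1+1/\bar m)\big]>0.\end{aligned}\tag{11}$$

8.2. *Preliminary estimates.* We work under the hypotheses of Theorem D. Constants may now depend on $K$. The notation $O_{\mathbb P}$ means boundedness in probability, uniformly over $\mu,\theta,n,d,S_0$. All neighborhoods can be chosen uniformly, since $I$ is compact.

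Let $\omega(z):=|m(z)/m_\theta(z)|^{2n}$. Near $-r(\theta)$, the function $n\log(m/m_\theta)$ is holomorphic and bounded. Hence $\omega$, $1/\omega$ and the derivative of $\omega$ are bounded on $\Gamma$. Likewise, for $k\le n$ and $z,w\in\Gamma$,
$$\rho(z)^k\ge ce^{-k/d},\qquad|\rho(z,w)|^k\le(\rho(z)\rho(w))^{k/2}\le Ce^{-k/d}.\tag{12}$$

At $z=w=-r$, the derivative of $\log\rho(z,w)$ in $z$ is $-rm'(r^2)/m(r^2)-m'(-r)/m(-r)<0$. The tangent to $\Gamma$ is nearly vertical. Thus, for $z=z(\tau)$ and $w=z(\tau')$, both partial derivatives of $\arg\rho(z,w)$ are bounded away from zero. This argument vanishes when $\tau=\tau'$, so $|1-\rho(z,w)|\ge c|\tau-\tau'|$. For $k_1\le n$, we get
$$\Big|\sum_{k_1\le k<n}\rho(z,w)^k\Big|\le C\min(d,|\tau-\tau'|^{-1}).\tag{13}$$

By regularity, there exist $1<\kappa\le2$ and $q<1$ such that $m(|u|^\kappa)\le q^\kappa|m(u)|^\kappa$ on a disc centered at $r(\theta)^2$. We now argue as in Biggins (1992). The inequality of von Bahr and Esseen (1965) bounds the $\kappa$th absolute moment of a sum of independent centered real variables by twice the sum of their $\kappa$th absolute moments. Applied given $\mathcal F_k$, it yields
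$$\mathbb E|dM_k(u)|^\kappa\le CS_0q^{\kappa k}.\tag{14}$$
Let $\|\cdot\|_*$ be the supremum norm on the concentric disc of half the radius. For $\tau_0$ small, this disc contains $z\bar w$ for all $z,w\in\Gamma$. Cauchy's formula gives $\mathbb E\|dM_k\|_*\le CS_0q^k$. Hence
$$\mathbb E\Big(\sup_{i\ge k}\|M_i-M_k\|_*\Big)\le CS_0q^k,\qquad\sup_k\|M_k\|_*=O_{\mathbb P}(S_0).\tag{15}$$

8.3. *Proof of Theorem D.* Let $\widetilde M_k:=M_k-S_0$. Sums over $k$ are restricted to $0\le k<n$. By definition,
$$A(f)=\int\omega|M_n|^2,\qquad B(f,\mu)=\int\omega\Big\{S_0^2+b(z)M_n(|z|^2)\sum_k\rho(z)^k\Big\}.$$
Expanding $|M_n|^2$ and using (3), we get $A(f)-B(f,\mu)=E_1+E_2+E_3+E_4$, with
$$E_1:=2S_0\operatorname{Re}\int\omega\widetilde M_n,\qquad E_2:=\sum_k\int\omega\, b(z)\rho(z)^k(M_k-M_n)(|z|^2),$$
$$E_3:=\sum_k\int\omega\big(|dM_k|^2-\mathbb E(|dM_k|^2|\mathcal F_k)\big),\qquad E_4:=2\operatorname{Re}\sum_k\int\omega\,\overline{\widetilde M_k}\,dM_k.$$

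By (3),
$$\mathbb E(E_1^2)\le4S_0^3\sum_k\iint\omega(z)\omega(w)b(z,w)\rho(z,w)^k.$$
Both partial derivatives of $\log\rho$ are bounded away from zero. One integration by parts in each variable therefore bounds the $k$th integral by $C/(k+1)^2$. Thus $E_1=O_{\mathbb P}(S_0^{3/2})$, which suffices since $S_0\le d$. Next, $E_2=O_{\mathbb P}(S_0)$ by (15).

The terms $E_3$ and $E_4$ are martingales. By stopping, it is enough to show that their predictable quadratic variations are $O_{\mathbb P}(S_0^2d)$. The fourth moment formula for independent sums gives
$$\mathbb E(|dM_k(z)|^4|\mathcal F_k)\le C\rho(z)^{2k}M_k(|z|^2)^2.$$
With (12) and (15), this settles $E_3$.

The variation of $E_4$ is at most $4\sum_k\Theta_k(M_k)$, where
$$\Theta_k(g):=\iint\omega(z)\omega(w)\,\overline{\widetilde M_k(z)}\,\widetilde M_k(w)\,b(z,w)\rho(z,w)^kg(z\bar w).$$
One has $|\Theta_k(g)|\le Ce^{-k/d}\|g\|_*\int|\widetilde M_k|^2$ and $\mathbb E\int|\widetilde M_k|^2\le CS_0k$. Choose $k_1\le C\log d$ such that $q^{k_1}\le1/d$. Then (15) gives
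$$\sum_{k<k_1}\Theta_k(M_k)=O_{\mathbb P}(S_0^2\log^2d),\qquad\sum_{k\ge k_1}|\Theta_k(M_k-M_{k_1})|=O_{\mathbb P}(S_0^2d).$$

It remains to bound $\Theta:=\sum_{k\ge k_1}\Theta_k(M_{k_1})$. The kernel $b\rho^kM_{k_1}(z\bar w)$ is a conditional expectation of the covariance kernel (3), so $\Theta\ge0$. Omitting the arguments of $b$ and $\rho$, and using (3) again, we get
$$\begin{aligned}\mathbb E(\Theta|\mathcal F_{k_1})={}&\iint\omega(z)\omega(w)\,\overline{\widetilde M_{k_1}(z)}\,\widetilde M_{k_1}(w)\,b\,M_{k_1}(z\bar w)\sum_{k\ge k_1}\rho^k\\&+\iint\omega(z)\omega(w)\,|b\,M_{k_1}(z\bar w)|^2\sum_{k_1\le i<k}\bar\rho^{\,i}\rho^k.\end{aligned}$$
The real part of the last double sum is at most $\frac12|\sum_{k\ge k_1}\rho^k|^2$. Hence (13) yields
$$\mathbb E(\Theta|\mathcal F_{k_1})\le C\|M_{k_1}\|_*\log d\int|\widetilde M_{k_1}|^2+C\|M_{k_1}\|_*^2\,d=O_{\mathbb P}(S_0^2d).$$
The conditional Markov inequality concludes the proof of the first assertion.

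For the second, (12) gives $B(f,\mu)\ge cd\int M_n(|z|^2)$. Fix $u=|z|^2$. Started from one molecule, the nonnegative martingale $M_k(u)$ has mean $1$ and is bounded in $L^\kappa$, by (14). It therefore exceeds $1/2$ with probability at least some $c_1>0$, uniformly in $k$.

Now $Z_k(0)\ge S_0$, and $Z_k(0)$ dominates a binomial $(k,\lambda p_0)$ variable. Fix a large $k_0$, and consider the independent reactions started by the unmutated molecules at time $k_0$. With probability at least $1-\beta'/4$, a fraction at least $c_1/2$ of their martingales exceed $1/2$ at time $n$. In this case $M_n(u)\ge c_1m(u)^{-k_0}S_0/4$. By Fubini's theorem and Markov's inequality, this bound holds on half of $\Gamma$ with probability at least $1-\beta'/2$. □

**9. Samples—proofs.**

PROOF OF LEMMA 3. Let $t_k$ and $v_k$ be the mean and the variance of the states at time $k$. Let $(\varepsilon_x,\xi_x)$ describe the copy of $x$ during cycle $k+1$. Then
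$$S_{k+1}(t_{k+1}-t_k-\alpha\mu)=\sum_x\big[(\varepsilon_x-\lambda)(s(x)-t_k)+\varepsilon_x\xi_x-\alpha\mu(1+\varepsilon_x)\big].$$
Given $\mathcal F_k$, the summands are independent and centered. Given the genealogy, each state at time $k$ is Poisson with mean at most $k\mu$. Hence
$$\mathbb E((t_{k+1}-t_k-\alpha\mu)^2)\le C\,\mathbb E((1+v_k)/S_k)\le C(1+k^2)\,\mathbb E(1/S_k).$$
By (2) and the triangle inequality, $\|t_n-n\alpha\mu\|_2\le CS_0^{-1/2}$.

Next, bound $v_{k+1}$ by the mean square deviation from $t_k$. The exchangeability of the $\varepsilon_x$ then gives $\mathbb E(v_{k+1})\le\mathbb E(v_k)+\mu+\mu^2$. Thus $\mathbb E((t-t_n)^2)=\mathbb E(v_n)/\ell\le Cn/\ell$. □

The next proof extrapolates a generating function by Hadamard's three circles theorem. Moitra and Saks (2013) used this theorem for a similar purpose in population recovery.

PROOF OF LEMMA 5. Write $r:=r(\theta)$ and $R:=\max(1,r^2)$. Choose small constants $\delta_0\gg\delta_1\gg\tau_0$. Let $\Omega$ be the open $\delta_0$-neighborhood of $[-r,R]$, minus the points where $\operatorname{Re}z\le-r/2$ and $\rho_\theta(z)\ge1$.

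We first show that $\mathbb E|f|\le Cn$ on $\Omega$. The ratio $|m/m_\theta|^n$ is bounded there. Where $\rho_\theta<1$, which includes a neighborhood of $[-r/2,0]$, (3) gives $\mathbb E|M_n|^2\le S_0^2+CS_0n\le Cn^2$.

On $[0,R]$, one has $m_\theta(u^\kappa)<m_\theta(u)^\kappa$. This is clear for $u\le1$. For $u\ge1$, the ratio of the two sides is nondecreasing, because $y\mapsto\log m_\theta(e^y)$ is convex, and the inequality holds at $r^2$. Thus (14) holds near $[0,R]$ with some $q<1$, and $\mathbb E|M_n|\le CS_0$ there.

Let $f_0(z):=S_n\ell^{-1}\sum_iz^{s(x_i)}/m_\theta(z)^n$. On the circle $|z-1|=2/n$,
$$\mathbb E|f_0(z)-f(z)|\le|m_\theta(z)|^{-n}\,\mathbb E\sqrt{S_nP_n(|z|^2)/\ell}\le CS_0\ell^{-1/2}.$$
By Cauchy's formula and Markov's inequality, with probability at least $1-C/n$, the function $g=f$ satisfies
$$\iint_\Omega|g|\,dx\,dy\le n^2,\qquad\sup_{|z-1|\le1/n}|g-f_0|\le n^2\ell^{-1/2}.\tag{16}$$
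Let $\widehat f$ be any holomorphic function on $\Omega$ that satisfies (16), or $0$ if there is none. The data take countably many values, so this choice is measurable.

Assume that $f$ satisfies (16), and let $h:=(\widehat f-f)/(Cn^4)$. For $C$ large, the mean value property gives $|h|\le1$ at all points at distance at least $c/d$ from $\partial\Omega$. Also $|h|\le\ell^{-1/2}$ on $|z-1|\le1/n$. The three circles theorem, with center $1$ and radii $1/n$, $\delta_0/4$, $\delta_0/2$, gives
$$|h|\le\ell^{-c/\log n}$$
on the middle disc. A bounded number of further applications extends this bound, with a smaller $c$, to the $(\delta_1/2)$-neighborhood of $[-r+\delta_1,R]$. This set contains the points $|z|^2$ for $z\in\Gamma$.

Finally, let $z\in\Gamma$, and let $z_*$ be the nearest point of the curve $\rho_\theta=1$. Their distance $\delta$ is of order $1/d$. Consider the disc of radius $\delta_1$ contained in $\Omega$ and tangent to the curve at $z_*$. Its center is within $\delta_1/4$ of $-r+\delta_1$. The three circles theorem with radii $\delta_1/4$, $\delta_1-\delta$, $\delta_1-\delta/2$ gives
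$$|h(z)|\le\ell^{-c/(d\log n)}\le n^{-c/c_0}.$$
The lemma follows when $c_0$ is small. □

PROOF OF THEOREM C. Let $d$ be as in (4). If $d<\max(S_0,d_0)$, then $S_0+D'\le CS_0$, and Lemma 3 proves the theorem.

Otherwise $\ell\ge n$. By Lemma 3, we can fix $K$ so that $|\theta-\mu|\le K/n$ with probability at least $1-\beta/2$. At most $2K+1$ points of the grid satisfy this inequality. Apply Theorem D, with $\beta':=\beta/(8K+4)$, and Lemma 5 to each of them.

Since $\mathbb E(A(f))\le Cn^2$, we may also assume that $A(f)\le n^3$. Replacing $f$ by $\widehat f$ then changes $A$ and $B(\cdot,\mu)$ by at most $C$. For $d_0$ large, we obtain, with probability at least $1-\beta$,
$$|\theta-\mu|\le K/n,\qquad|A(\widehat f)-B(\widehat f,\mu)|\le Cd^{-1/2}B(\widehat f,\mu).$$
On this event, the definition (4) implies that
$$|\log B(\widehat f,\widehat\mu)-\log B(\widehat f,\mu)|\le Cd^{-1/2}.$$

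It remains to check that $\partial_\nu\log B(\widehat f,\nu)\le-cn$ when $|\nu-\theta|\le K/n$. By continuity, the inequalities (11) hold uniformly on $\Gamma$. This settles the first term of $B$. In the second term, the weights $\rho_\nu(z)^{-i}$ are within a constant factor of $e^{i/d}$. Hence the indices $i\ge n/2$ carry a positive fraction of their sum, and the logarithmic derivative of this term is at most $C-cn$. Since $n\ge d_0$ is large, the claim follows.

Therefore $|\widehat\mu-\mu|\le C/(n\sqrt d)$. Since $S_0+D'\le Cd$, the theorem is proved. □
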